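# Regular models and the motivic zeta function of Hilbert schemes of points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagano proved that the monodromy conjecture passes from a surface $X$ with trivial canonical bundle to its Hilbert schemes of points. We give a shorter proof. We find a weak Néron model of $\operatorname{Hilb}^n(X)$ as an open subscheme of the relative Hilbert scheme of a regular model of $X$, so neither semistable reduction nor Weil restriction is needed. The proof also works without inverting the classes $\mathbb L^r-1$.

**Excerptum.** Breviore via demonstramus coniecturam monodromicam, si pro superficie $X$ valeat, etiam pro $\operatorname{Hilb}^n(X)$ valere.

## Introduction

Let $R$ be a complete discrete valuation ring with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. Call a positive integer *tame* if it is invertible in $k$. For tame $m$, the field $K(m)=K(t^{1/m})$ is the only extension of $K$ of degree $m$. We write $R(m)$ for its valuation ring, $\mu_m$ for its Galois group, and $\hat\mu=\varprojlim\mu_m$.

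A smooth proper $K$-variety $Y$ with a volume form $\omega$ has a motivic zeta function $Z_{Y,\omega}(T)$, the generating series of the motivic integrals of $\omega$ over the fields $K(m)$. Fix a tame prime $\ell$, an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$, and an element $\sigma$ of the absolute Galois group of $K$ lifting a generator of $\hat\mu$. The eigenvalues of $\sigma$ on $H^*(Y_{\overline K},\overline{\mathbb Q}_\ell)$ are the *monodromy eigenvalues* of $Y$.

Let $\mathcal R$ be the equivariant Grothendieck ring $\mathcal M$, its localisation at the elements $\mathbb L^r-1$, or its completion.

**Conjecture** (Monodromy conjecture in $\mathcal R$). *Over $\mathcal R$, the series $Z_{Y,\omega}$ has poles in a finite set $S\subset\mathbb Q$ such that $e^{2\pi iq}$ is a monodromy eigenvalue of $Y$ for every $q\in S$.*

In residue characteristic zero, Halle and Nicaise proved this for abelian varieties and for varieties with an equivariant Kulikov model [HN]. Jaspers [J] and Overkamp [O] treated classes of K3 surfaces, and Lunardon and Nicaise proved birational invariance [LN]. Our subject is the following theorem of Pagano [P]. Surfaces over $K$ are smooth, proper and geometrically connected, and $X^{[n]}=\operatorname{Hilb}^n(X)$.

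**Theorem.** *Let $X$ be a surface over $K$ with trivial canonical bundle, and let $n\ge1$. If $\operatorname{char}k=p>0$, assume that $n<p$ and that $X$ has an sncd model. If $X$ satisfies the monodromy conjecture in $\mathcal R$, then so does $X^{[n]}$.*

In [P] the multiplicities of the sncd model are required to be tame, and the case $\mathcal R=\mathcal M$ is left open in general.

We keep the $\hat\mu$-action on the zeta function in both hypothesis and conclusion, as in the formulation of the conjecture in [HN, §2.3]. The statement in [P] does not display the action, but its proof uses the hypothesis in this form, because it takes quotients of the coefficients by Galois groups. Our conclusion implies the one with the action forgotten. If the action is forgotten in the hypothesis too, neither proof applies and we make no claim; see §5.2.

*Sketch of the proof.* After blowing up double curves of an sncd model, no point of degree at most $n$ specializes to the double locus, which we delete. On the resulting model, consider the finite subschemes that are free in the direction normal to the central fibre. They form a smooth open subscheme of the relative Hilbert scheme containing all its sections. The central fibre of this weak Néron model consists of jets of Hilbert schemes of smooth surfaces, and the order of the volume form is read off from a discriminant. Göttsche's formula then gives Pagano's product formula. It follows that the poles for $X^{[n]}$ are sums of $n$ poles for $X$.

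The product formula, the use of Göttsche's formula, and the plan of adding poles and multiplying eigenvalues are due to Pagano. The main difference is the model, which replaces the logarithmic semistable reduction, Weil restrictions and conductor computations of [P]. We also control poles through scalar recurrent sequences, and we do not need the Göttsche–Soergel decomposition. The preparatory blow-ups come from Nicaise and Sebag [NS]. The link between discriminants and Hilbert schemes is familiar from Wood and Yasuda [WY].

### Organization of the paper

In §1 we check that some standard facts on Grothendieck rings respect the group action. In §2 we define the zeta function and prepare the models of $X$. In §3 we study poles. In §4 we construct the model of $X^{[n]}$ and compute its integral. The theorem is proved in §5.

Throughout, $n$ is fixed and $n!$ is tame.

## 1. Grothendieck rings

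### 1.1 The coefficient rings

**1.1.1** In this section a *variety* is a quasi-projective $k$-scheme on which $\hat\mu$ acts through some $\mu_m$. The Grothendieck ring of varieties is defined by the scissor relations and by $[V]=[Y\times\mathbb A^r]$ for each equivariant affine bundle $V\to Y$ of rank $r$. Inverting $\mathbb L=[\mathbb A^1]$ gives $\mathcal M$.

Let $\mathcal F^i\subset\mathcal M$ be spanned by the classes $\mathbb L^e[Y]$ with $\dim Y+e\le-i$. The ring $\mathcal R$ is $\mathcal M$, or $\mathcal M[(\mathbb L^r-1)^{-1}:r\geq1]$, or the completion of $\mathcal M$ for $\mathcal F^\bullet$. Put $J=\ker(\mathcal M\to\mathcal R)$.

**1.1.2** The bundle relations follow from the special cases $[Y\times\mathbb A^1_\chi]=[Y\times\mathbb A^1]$, where $\hat\mu$ acts on $\mathbb A^1_\chi$ by a character $\chi$. Indeed, over a stable affine open set, averaging gives an invariant section, so $V$ is a vector bundle. Its sections are spanned by eigenvectors, and some $r$ of these form a basis over a non-empty stable open set. Noetherian induction finishes the argument.

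### 1.2 Quotients and symmetric powers

**1.2.1** The next lemma is essentially known. Compare [Lo] for (a), Totaro's lemma in [G] for (b), and [P] for (c). The exponential notation is that of [GLM].

**Lemma 1.**

(a) *For an open subgroup $H\subset\hat\mu$, the rule $[Y]\mapsto[Y/H]$ defines a $\mathbb Z[\mathbb L^{\pm1}]$-linear map $c\mapsto c/H$ from $\mathcal M$ to itself.*

(b) *There is a homomorphism $c\mapsto(1-s)^{-c}=\sum_{r\le n}\operatorname{Sym}^r(c)s^r$ from $(\mathcal M,+)$ to the units of $\mathcal M[s]/(s^{n+1})$ such that*
$$\operatorname{Sym}^r[Y]=[\operatorname{Sym}^rY],\qquad(1-s)^{-\mathbb Lc}=(1-\mathbb Ls)^{-c}.$$

(c) *Both operations respect congruence modulo $J$.*

*Proof.* Quotients by groups of tame order commute with passing to stable locally closed subschemes, so both rules respect the scissor relations. By 1.1.2 it remains to consider $Y\times\mathbb A^1_\chi$.

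For (a), stratify so that all points of $Y$ have the same stabilizer $H_0$ in $H$. Then $(Y\times\mathbb A^1_\chi)/H_0=Y\times\mathbb A^1_{\chi^e}$ with $e=|\chi(H_0)|$. As $H/H_0$ acts freely on $Y$, this descends to an equivariant line bundle on $Y/H$.

For (b), the cycles with multiplicities $r_1,\dots,r_l$ form a stratum $U/\Gamma$ of $\operatorname{Sym}^rY$. Here $U\subset Y^l$ is the set of tuples of distinct points, and $\Gamma$ permutes points of equal multiplicity. The preimage of this stratum in $\operatorname{Sym}^r(Y\times\mathbb A^1_\chi)$ is $(U\times\prod_i\operatorname{Sym}^{r_i}\mathbb A^1_\chi)/\Gamma$. This is an equivariant vector bundle of rank $r$ on $U/\Gamma$, because $\Gamma$ acts freely on $U$ and $\operatorname{Sym}^e\mathbb A^1_\chi=\mathbb A^1_\chi\times\dots\times\mathbb A^1_{\chi^e}$.

For (c), the map in (a) is linear and preserves $\mathcal F^\bullet$, so it preserves $J$. We must also show that $(1-s)^{-c}\equiv1 \pmod J$ for $c\in J$.

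- For the completion, $J=\bigcap\mathcal F^i$. When $i\ge0$, the group $1+s\mathcal F^i[s]$ contains $(1-s)^{-c}$ for each generator $c$ of $\mathcal F^i$, hence for all $c\in\mathcal F^i$.
- For the localisation, use induction on the number of factors $\mathbb L^e-1$ needed to kill $c$. The claim for $(\mathbb L^e-1)c$ says that $(1-\mathbb L^es)^{-c}\equiv(1-s)^{-c}$. Thus $(\mathbb L^{er}-1)\operatorname{Sym}^rc\in J$, and so $\operatorname{Sym}^rc\in J$ for $r\ge1$. ∎

### 1.3 Göttsche's formula

**1.3.1** We recall Göttsche's argument [G] in order to see that it is equivariant.

**Lemma 2.** *Let $F$ be a smooth variety of pure dimension two such that $F\to F/\hat\mu$ is étale. Then, modulo $s^{n+1}$,*
$$\sum_{a\geq0}[F^{[a]}]s^a=\prod_{l\ge1}(1-\mathbb L^{l-1}s^l)^{-[F]}.$$

*Proof.* The subschemes of length $a$ of $\mathbb A^2$ supported at the origin form a disjoint union of cells $C_\lambda\cong\mathbb A^{a-\ell(\lambda)}$. Here $\lambda$ runs over the partitions of $a$, and $\ell(\lambda)$ is the number of parts ([ES]; see [CV] for arbitrary fields).

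Cut $F$ into stable pieces, each lying in an open set with étale coordinates pulled back from $F/\hat\mu$. In these coordinates a finite subscheme is a set of distinct points, each carrying a non-empty partition $\lambda$ and a point of $C_\lambda$. The group acts trivially on the cells.

Label each point by its piece and its partition. Fixing the labels cuts $F^{[a]}$ into pieces $(U\times\prod C_\lambda)/\Gamma$, where $U$ is a space of tuples of distinct points and $\Gamma$ permutes points with equal labels. Such a piece is an equivariant vector bundle on $U/\Gamma$ of rank $\sum(l-1)\beta_l$, where $\beta_l$ is the total number of parts equal to $l$. For fixed $(\beta_l)$, the spaces $U/\Gamma$ partition $\prod_l\operatorname{Sym}^{\beta_l}F$: in the $l$-th factor, count each point as often as $l$ occurs in its partition.

Since $n!$ is tame, no inseparable residue fields occur. Both decompositions are therefore bijective on points with values in any field, so they are piecewise isomorphisms. Hence
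$$[F^{[a]}]=\sum_{\sum l\beta_l=a}\ \prod_l\mathbb L^{(l-1)\beta_l}[\operatorname{Sym}^{\beta_l}F].\qquad∎$$

## 2. Models

### 2.1 Weak Néron models and the zeta function

**2.1.1** Let $Y$ be a smooth proper $K$-variety with a volume form $\omega$, and put $Y(m)=Y\otimes K(m)$. A *weak Néron model* of $Y(m)$ is a smooth separated $R(m)$-model of finite type to which every $K(m)$-point extends. Choose one to which the $\mu_m$-action extends, and let $C_i$ be the part of its central fibre along which $\omega$ has order $i$. Set
$$I_m(Y)=\sum_i[C_i]\,\mathbb L^{-i}\in\mathcal M,\qquad Z_{Y,\omega}(T)=\sum_{m\ge1}I_m(Y)T^m,$$
with $I_m(Y)=0$ when $m$ is not tame.

**2.1.2** The integral does not depend on the model; see [LS], and [Ha], [HN] for the action. In mixed characteristic we take this as part of the setting, as does [P], since the conjecture presupposes it. There one usually also identifies universally homeomorphic varieties. Quotients and symmetric powers respect that relation, so nothing below changes.

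### 2.2 Models of level $d$

**2.2.1** From now on $X$ is as in the Theorem and $\omega$ is a volume form on it. An *sncd model* is a proper regular model whose central fibre has strict normal crossings. We fix a projective one. If $\operatorname{char}k=0$, it exists by Hironaka's theorem. Otherwise the given sncd model is dominated by a projective one, by Chow's lemma together with principalization and embedded resolution on regular excellent threefolds [CP, §4], [CJS]. (In [P], quasi-projectivity is a standing assumption.)

**Definition.** A *model of level $d$* is a regular, flat, quasi-projective $R$-model $\mathfrak X$ of $X$ such that:

- $\mathfrak X_k=\sum N_iE_i$, with the $E_i$ smooth and pairwise disjoint and the $N_i$ tame;
- $\mathfrak X(R(e))=X(K(e))$ for every tame $e\le d$.

**Lemma 3.** *Models of level $d$ exist for every $d$.*

*Proof.* In a projective sncd model, let $c$ be the least value of $N_i+N_j$ over pairs of components that meet. Blow up $E_i\cap E_j$ for a pair attaining $c$. The result is an sncd model in which this pair is separated. The new components have multiplicity $c$, so every new pair has sum greater than $c$. After finitely many steps, all the sums exceed $d$.

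An $R(e)$-point through $E_i\cap E_j$ has $e\ge N_i+N_j$, and one that meets only $E_i$ has $N_i\mid e$. We may therefore delete the double locus and the components whose multiplicity is not tame. ∎

**2.2.2** Near $E_i$ we have $t=uz^{N_i}$, with $u$ a unit and $z$ an equation of $E_i$. Extracting an $N_i$-th root of $u$ shows that *$\mathfrak X$ is étale locally a smooth $R(N_i)$-scheme*. Let $\nu_i$ be the order of $\omega$ along the central fibre of that smooth scheme. We call $(N_i,\nu_i)$ the *numerical data* of $E_i$. We allow $E_i$ to be disconnected, provided these data are constant on it.

**Lemma 4.** *Let $\mathfrak X$ have level at least $dm$, with $m$ tame and $d\geq1$. The normalisation $\mathfrak X(m)$ of $\mathfrak X\otimes R(m)$ is a model of $X(m)$ of level $d$. The reduced preimage $E_i(m)$ of $E_i$ is étale over $E_i=E_i(m)/\mu_m$. Its numerical data are $(N_i/g,\ \nu_im/g)$, where $g=\gcd(N_i,m)$. Moreover*
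$$I_m(X)=\sum_{N_i\mid m}[E_i(m)]\,\mathbb L^{-\nu_im/N_i}.$$

*Proof.* Étale locally near $E_i$, the model is a smooth $R(N_i)$-scheme $\mathfrak U$. The normalisation of $R(N_i)\otimes_RR(m)$ is a product of $g$ copies of $R(N_im/g)$, permuted transitively by $\mu_m$. So $\mathfrak X(m)$ is locally $g$ copies of $\mathfrak U\otimes_{R(N_i)}R(N_im/g)$, and the stabilizer of a copy acts trivially on its reduced central fibre. This gives regularity and the assertions on $E_i(m)$.

For tame $e\le d$, an $R(em)$-point of $\mathfrak X$ lifts to $\mathfrak X(m)$ by the valuative criterion. Finally, $R(m)$-points meet only components of multiplicity one, so deleting the other components leaves a weak Néron model. ∎

## 3. Formal series

### 3.1 Poles

**3.1.1** Let $S\subset\mathbb Q$ be finite. An *$S$-denominator* is a finite product of polynomials $1-\mathbb L^{-a}T^b$ with $a\in\mathbb Z$, $b\ge1$ and $a/b\in S$. A sequence $(c_m)$ in $\mathcal M$, or its generating series, *has poles in $S$* if $D(T)\sum c_mT^m$ is a polynomial over $\mathcal R$ for some $S$-denominator $D$.

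This is the meaning of the phrase in the Conjecture. When the elements $\mathbb L^r-1$ are invertible, factors with different ratios $a/b$ are comaximal, so it agrees with the pole-by-pole formulation of [P].

Write $\Sigma^rS$ for the set of sums of $r$ elements of $S$, with repetitions allowed. Put $H_m=\ker(\hat\mu\to\mu_m)$, and agree that $c/H_m=0$ when $m$ is not tame.

### 3.2 Operations on the coefficients

**Lemma 5.** *Let $(c_m)$ and $(c'_m)$ have poles in $S$ and $S'$ respectively. Then:*

(a) *$(c_mc'_m)$ has poles in $S+S'$;*

(b) *$(c_{jm}/H_m)$ has poles in $jS$, for $j\ge1$;*

(c) *$(\operatorname{Sym}^rc_m)$ has poles in $\Sigma^rS$, for $r\le n$.*

*Proof.* First regard $\mathbb L$ as an indeterminate, and define poles in the same way for sequences $(f_m)$ in $\Lambda=\mathbb Z[\mathbb L^{\pm1}]$. By partial fractions over an algebraic closure of $\mathbb Q(\mathbb L)$, such a sequence has poles in $S$ if and only if, for large $m$, it is a finite sum of terms
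$$P(m)\,(\zeta\mathbb L^{-q})^m,$$
with $P$ a polynomial, $\zeta$ a root of unity and $q\in S$. So the condition is stable under $\mathbb Q$-linear combinations with values in $\Lambda$, and poles add under termwise products. Also, both $(f_{jm})$ and $(f_m(\mathbb L^j))$ have poles in $jS$.

Expanding $1/D$ shows that $(c_m)$ has poles in $S$ if and only if it is congruent modulo $J$ to a finite sum of sequences $(cf_m)$, with $c\in\mathcal M$ and $(f_m)$ as above. This proves (a). By Lemma 1, part (a) and the identity $\operatorname{Sym}^r(x+y)=\sum_i\operatorname{Sym}^ix\cdot\operatorname{Sym}^{r-i}y$, we may assume $c_m=cf_m$ in (b) and (c).

The action on a representative of $c$ factors through a finite group. So the sequence $(c/H_m)$ is periodic and has poles in $\{0\}$. Since $c_{jm}/H_m=(c/H_m)f_{jm}$, we get (b).

For (c), put $\Phi(s)=(1-s)^{-c}=1+u_1s+\dots+u_ns^n$ and write $f_m=\sum_he_h\mathbb L^h$. Then $(1-s)^{-cf_m}=\prod_h\Phi(\mathbb L^hs)^{e_h}$. Treat the $u_i$ as indeterminates, and write $\log\Phi=\sum v_is^i$ with $v_i\in\mathbb Q[u]$. We obtain
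$$\prod_h\Phi(\mathbb L^hs)^{e_h}=\exp\Big(\sum_iv_i\,f_m(\mathbb L^i)\,s^i\Big).$$
The coefficient of $s^r$ involves only the finitely many monomials in the $u_i$ of weight $r$. By the left side, the coefficient of each monomial lies in $\Lambda$. By the right side, it is a $\mathbb Q$-linear combination, independent of $m$, of products $f_m(\mathbb L^{i_1})\cdots f_m(\mathbb L^{i_l})$ with $i_1+\dots+i_l=r$. Hence it has poles in $\Sigma^rS$. Substituting $u_i=\operatorname{Sym}^ic$ gives (c). ∎

## 4. Hilbert schemes of points

### 4.1 A weak Néron model

**4.1.1** We use Fogarty's theorem [F]. For a smooth quasi-projective family of surfaces over a field or a Dedekind ring, $\operatorname{Hilb}^a$ is smooth of relative dimension $2a$, and the reduced subschemes are dense in each geometric fibre.

**4.1.2** Let $\mathfrak X$ be a model of level $n$. For a finite subscheme $Z\subset\mathfrak X_k$, let $Z_i$ be the part supported on $E_i$. Then $\mathcal O_{Z_i}$ is a module over $k[z]/(z^{N_i})$, where $z$ is an equation of $E_i$ near $Z_i$. Hence
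$$\operatorname{length}Z_i\le N_i\cdot\operatorname{length}(Z\cap E_i),$$
with equality exactly when this module is free. Call $Z$ *free* if equality holds for all $i$.

In a flat family the left side is locally constant and the right side is upper semicontinuous, so freeness is an open condition. Let $\mathfrak H\subset\operatorname{Hilb}^n(\mathfrak X/R)$ be the open subscheme obtained by deleting the non-free points of the central fibre.

**Proposition 6.** *$\mathfrak H$ is a weak Néron model of $X^{[n]}$.*

*Proof.* Let $W\subset X$ have length $n$. Each of its points has residue field $K(e)$ with $e\le n$, and so extends to an $R(e)$-point of $\mathfrak X$. The closure $\overline W$ is therefore finite and flat over $R$. At a point of $\overline W\cap E_i$, the element $t=uz^{N_i}$ is not a zero divisor in $\mathcal O_{\overline W}$. Thus
$$\operatorname{length}(\mathcal O_{\overline W}/t)=N_i\operatorname{length}(\mathcal O_{\overline W}/z),$$
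and $\overline W$ is an $R$-point of $\mathfrak H$.

The generic fibre is smooth. At a free subscheme $Z$ we check the lifting criterion on Artin local $R$-algebras $A$ with residue field $k$. Deformations of $Z$ split over its support, so we may work at one point $y\in E_i$. Put $N=N_i$. By 2.2.2,
$$\widehat{\mathcal O}_{\mathfrak X,y}=R(N)[[x_1,x_2]],$$
and we take $z=t^{1/N}$. Let $\mathcal O_{Z,y}$ have rank $a$ over $k[z]/(z^N)$, and put $B=A\otimes_RR(N)$.

A deformation is an $A$-flat quotient $Q$ of $B[[x_1,x_2]]$ lifting $\mathcal O_{Z,y}$. For any quotient $Q$ lifting $\mathcal O_{Z,y}$, Nakayama's lemma gives a surjection $B^a\to Q$. Comparing lengths, $Q$ is $A$-flat if and only if this is an isomorphism. So the deformations are exactly the $B$-points of $\operatorname{Hilb}^a(\mathbb A^2_R/R)$ lifting a given $k[z]/(z^N)$-point. By Fogarty's theorem they lift along every surjection $A'\to A$. ∎

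### 4.2 The central fibre and the volume form

**4.2.1** We give $X^{[n]}$ its usual volume form $\omega^{[n]}$, which on the locus of $n$ distinct points is induced by $\operatorname{pr}_1^*\omega\wedge\dots\wedge\operatorname{pr}_n^*\omega$. For $\mathbf a=(a_i)$ with $\sum N_ia_i=n$, let $\mathfrak H_{\mathbf a}$ be the open and closed part of $\mathfrak H_k$ where $Z\cap E_i$ has length $a_i$ for all $i$.

**Proposition 7.** *The scheme $\mathfrak H_{\mathbf a}$ is canonically a tower of affine bundles over $\prod E_i^{[a_i]}$, of total rank $2\sum a_i(N_i-1)$. The order of $\omega^{[n]}$ along it is $\sum a_i(\nu_i+N_i-1)$.*

*Proof.* For the first claim we treat one $E_i$ at a time and drop the index. For $1\le r\le N$, let $P_r$ parametrize the subschemes of the divisor $rE$ that are free of rank $a$ over $k[z]/(z^r)$. As in the last proof, a flat family of these over a base $B$ is locally free over $\mathcal O_B[z]/(z^r)$. Intersection with $rE$ therefore gives maps $P_{r+1}\to P_r$. We have $P_1=E^{[a]}$, and $P_N$ is the factor of $\mathfrak H_{\mathbf a}$ belonging to $E$.

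Every finite subset of $E$ lies in an affine open $U\subset E$ along which $z$ is defined. Over $U$, the scheme $NE$ is smooth over $k[z]/(z^N)$, hence isomorphic to $U\times\operatorname{Spec}k[z]/(z^N)$. So over $U^{[a]}$, the scheme $P_r$ is the scheme of $(r-1)$-jets of the smooth variety $U^{[a]}$.

Consequently $P_{r+1}\to P_r$ is a torsor under the vector bundle of rank $2a$ with fibre $\operatorname{Hom}_{\mathcal O_E}(\mathcal I_{Z\cap E},\mathcal O_{Z\cap E}(-rE))$. This structure is intrinsic: the difference of two lifts of an ideal is obtained by lifting an element to both and subtracting.

For the order, choose $a_i$ distinct points on each $E_i$. Through each such point $y$, take the curve $\{x_1=x_2=0\}\cong\operatorname{Spec}R(N)$, in the notation of the last proof. The union of these curves is a section of $\mathfrak H$. Such sections meet every connected component of $\mathfrak H_{\mathbf a}$, by the first claim and the density of reduced subschemes.

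The relative tangent module along the section is the normal module of the union of the curves. The curve through $y$ contributes the $R$-basis $z^h\partial_1,\ z^h\partial_2$ with $0\le h<N$. Along this curve $\omega=f\,dx_1\wedge dx_2$, where $f\in K(N)$ has $z$-adic order $\nu$. Over $\overline K$ the curve splits into $N$ points, indexed by $\zeta\in\mu_N$. So the value of $\omega^{[n]}$ on our basis is, up to sign, the product over all $y$ of
$$\operatorname{Norm}_{K(N)/K}(f)\cdot\det\big((\zeta z)^h\big)_{\zeta,h}^{\,2}.$$
The norm has $t$-adic order $\nu$. Since $N$ is tame, the squared Vandermonde determinant is a unit times $z^{N(N-1)}=t^{N-1}$. ∎

### 4.3 The motivic integral

**Theorem 8** (Pagano's formula, with the group action). *For tame $m$, in $\mathcal M[s]/(s^{n+1})$,*
$$\sum_{r=0}^nI_m(X^{[r]})\,s^r=\prod_{j=1}^n\big(1-\mathbb L^{j-1}s^j\big)^{-I_{jm}(X)/H_m}.$$

*Proof.* Take $\mathfrak X$ of level $nm$. By Lemma 4, $\mathfrak X(m)$ is a model of $X(m)$ of level $n$. Let $(M_i,w_i)$ be the numerical data of $F_i=E_i(m)$.

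Apply Propositions 6 and 7 to $\mathfrak X(m)$ over $R(m)$, for each $r\le n$. The constructions are canonical, hence $\mu_m$-equivariant. Together with Lemma 2, they give
$$\sum_rI_m(X^{[r]})s^r=\prod_i\sum_a[F_i^{[a]}]\big(\mathbb L^{M_i-1-w_i}s^{M_i}\big)^a=\prod_i\prod_{l\ge1}\big(1-\mathbb L^{lM_i-1}s^{lM_i}\big)^{-[F_i]\mathbb L^{-lw_i}}.$$

On the other hand, apply Lemma 4 to $\mathfrak X(m)$ and the extension $K(jm)/K(m)$, whose Galois group is the image of $H_m$. This gives
$$I_{jm}(X)/H_m=\sum_{M_i\mid j}[F_i]\,\mathbb L^{-w_ij/M_i}.$$
It remains to collect the factors with $lM_i=j$. ∎

## 5. Proof of the theorem

### 5.1 Eigenvalues and poles

**5.1.1** Odd cohomology needs some care, because the symmetrization of a tensor with a repeated odd factor is zero.

**Lemma 9.** *Every product of $n$ monodromy eigenvalues of $X$ is a monodromy eigenvalue of $X^{[n]}$.*

*Proof.* Let $V=H^*(X_{\overline K},\overline{\mathbb Q}_\ell)$. The cohomology ring of $\operatorname{Sym}^nX$ is
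$$(V^{\otimes n})^{\mathfrak S_n}=\bigoplus_r\operatorname{Sym}^{n-r}V^{\rm even}\otimes\textstyle\bigwedge^rV^{\rm odd},$$
and it inherits Poincaré duality from $X^n$. Pull-back by the Hilbert–Chow morphism is a Galois-equivariant ring map that is non-zero in top degree, so it is injective.

Tate twists are trivial over $K$, so an ample class gives a Galois isomorphism $V^1\cong V^3$. Any two eigenvalues on $V^{\rm odd}$, equal or not, thus have independent eigenvectors. This proves the lemma for products with at most two odd factors, and in particular when $n\le2$ or $V^1=0$.

Otherwise $n\ge3$, so $\operatorname{char}K\ne2,3$. Then a surface with trivial canonical bundle is geometrically K3 or abelian [BM], and ours is abelian. So $V^2=\bigwedge^2V^1$. The ample class gives an invariant symplectic form on $V^1$, so the eigenvalues on $V^1$ can be listed as $\lambda,\lambda^{-1},\eta,\eta^{-1}$.

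The product of two different entries of this list is an eigenvalue on $V^2$, which we multiply by the eigenvalue $1$ on $V^0$. A square is also a product of two even eigenvalues, since $\lambda^2=(\lambda\eta)(\lambda\eta^{-1})$. We can therefore replace pairs of odd factors by pairs of even ones until at most one odd factor remains. ∎

**5.1.2** *Proof of the Theorem.* Let $Z_{X,\omega}$ have poles in $S$, where $e^{2\pi iq}$ is a monodromy eigenvalue of $X$ for all $q\in S$. By Theorem 8,
$$I_m(X^{[n]})=\sum_{\sum j\alpha_j=n}\ \prod_j\mathbb L^{(j-1)\alpha_j}\operatorname{Sym}^{\alpha_j}\big(I_{jm}(X)/H_m\big).$$
This also holds when $m$ is not tame, as both sides vanish. By Lemma 5, the term indexed by $\alpha$ has poles in
$$\Sigma^{\alpha_1}S+\Sigma^{\alpha_2}(2S)+\dots+\Sigma^{\alpha_n}(nS)\subset\Sigma^nS.$$
So $Z_{X^{[n]},\omega^{[n]}}$ has poles in $\Sigma^nS$. By Lemma 9, $e^{2\pi iq}$ is a monodromy eigenvalue of $X^{[n]}$ for every $q\in\Sigma^nS$. Any other volume form is a scalar multiple of $\omega^{[n]}$, and rescaling only shifts the poles by an integer. ∎

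### 5.2 Further remarks

**5.2.1** Both here and in [P], the hypothesis on poles is used to place the poles of $(I_{jm}(X)/H_m)$ in $jS$. Once that is known, the rest of our argument works with or without group actions. The quotient step itself needs the action, as the following example shows.

**Example.** Take the quartic $w^2(x^2+y^2+z^2)+x^4+y^4+z^4+tw^4=0$ over $\mathbb C((t))$, studied in [HN] and [P]. Blowing up the node of its central fibre gives a K3 surface $D$ and a plane, meeting along a conic. For a suitable $\omega$ their numerical data are $(1,0)$ and $(2,1)$. The formula for sncd models in [HN, §2.3] gives
$$I_{2m}(X)=[D]+\mathbb L^{-m}\big([Q]-\mathbb L^2-\mathbb L\big),$$
where $Q$ is the smooth affine quadric with the antipodal action of $\mu_2$.

If the action is forgotten, then $[Q]=\mathbb L^2+\mathbb L$ and this sequence is constant. But $[Q/\mu_2]=\mathbb L^2$, so $I_{2m}(X)/H_m=[D]-\mathbb L^{1-m}$ for odd $m$. The quotient sequence thus has a pole at $1$ which $(I_{2m}(X))$ shows only when its action is kept.

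## References

[BM] E. Bombieri, D. Mumford, *Enriques' classification of surfaces in char. p, II*, in Complex Analysis and Algebraic Geometry, 1977.

[CJS] V. Cossart, U. Jannsen, S. Saito, *Desingularization: Invariants and Strategy*, Lecture Notes in Math. 2270, 2020.

[CP] V. Cossart, O. Piltant, *Resolution of singularities of threefolds in positive characteristic I*, J. Algebra 320 (2008).

[CV] A. Conca, G. Valla, *Canonical Hilbert–Burch matrices for ideals of k[x,y]*, Michigan Math. J. 57 (2008).

[ES] G. Ellingsrud, S. A. Strømme, *On the homology of the Hilbert scheme of points in the plane*, Invent. Math. 87 (1987).

[F] J. Fogarty, *Algebraic families on an algebraic surface*, Amer. J. Math. 90 (1968).

[G] L. Göttsche, *On the motive of the Hilbert scheme of points on a surface*, Math. Res. Lett. 8 (2001).

[GLM] S. M. Gusein-Zade, I. Luengo, A. Melle-Hernández, *A power structure over the Grothendieck ring of varieties*, Math. Res. Lett. 11 (2004).

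[Ha] A. Hartmann, *Equivariant motivic integration on formal schemes and the motivic zeta function*, arXiv:1511.08656.

[HN] L. H. Halle, J. Nicaise, *Motivic zeta functions of degenerating Calabi–Yau varieties*, Math. Ann. 370 (2018).

[J] A. Jaspers, *The monodromy property for K3 surfaces allowing a triple-point-free model*, arXiv:1706.07086.

[LN] L. Lunardon, J. Nicaise, *Birational invariance of motivic zeta functions of K-trivial varieties, and obstructions to smooth fillings*, arXiv:2401.17772.

[Lo] E. Looijenga, *Motivic measures*, Astérisque 276 (2002).

[LS] F. Loeser, J. Sebag, *Motivic integration on smooth rigid varieties and invariants of degenerations*, Duke Math. J. 119 (2003).

[NS] J. Nicaise, J. Sebag, *Motivic Serre invariants, ramification, and the analytic Milnor fiber*, Invent. Math. 168 (2007).

[O] O. Overkamp, *Degeneration of Kummer surfaces*, arXiv:1806.10105.

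[P] L. Pagano, *Motivic zeta function of the Hilbert schemes of points on a surface*, arXiv:2012.07026; journal version in Doc. Math. 29 (2024), 763–804. Our comparisons refer to the arXiv text.

[WY] M. M. Wood, T. Yasuda, *Mass formulas for local Galois representations and quotient singularities I*, Int. Math. Res. Not. (2015).
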